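\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\dd}{\mathbf{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Chromatic number of a random graph with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frieze, Krivelevich and Smyth asked for which degree sequences with average degree $d$ a uniformly random realization has chromatic number $\Theta(d/\ln d)$. We answer their question for all degree sequences with $d\to\infty$. The lower bound needs no assumption: with high probability, even the fractional chromatic number is at least $(\frac14-o(1))\,d/\ln d$. When $d=o(n)$, the constant improves to $\frac12$, which is best possible. For the upper bound we give a necessary and sufficient condition on the degrees.
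\end{abstract}

\section{Introduction}

Let $\dd=(d_1,\dots,d_n)$ be a graphical sequence with $d_1\ge\dots\ge d_n$. A \emph{realization} of $\dd$ is a simple graph on $V=\{1,\dots,n\}$ in which each vertex $v$ has degree $d_v$, and $G(\dd)$ denotes a realization chosen uniformly at random. We write $M=\sum_v d_v$ and $d=M/n$. The sequence $\dd$ depends on $n$, and an event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$.

If $\dd$ is regular, $d\to\infty$ and $d=o(n)$, then the chromatic number of $G(\dd)$ is $(\frac12+o(1))\,d/\ln d$ w.h.p.\ \cite{FL,CFRR,KSVW}. Frieze, Krivelevich and Smyth \cite{FKS} asked how far this order of magnitude extends to irregular sequences; see also \cite[Section 1.1.2]{GO}.

\begin{problem}[Frieze, Krivelevich and Smyth]
\label{prb:FKS}
For which degree sequences $\dd$ do we have $\chi(G(\dd))=\Theta(d/\ln d)$ w.h.p.?
\end{problem}

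The earlier results give sufficient conditions. The lower bound $\Omega(d/\ln d)$ was proved in \cite{FKS} when $d_1^4=o(M)$. The upper bound was proved there under a strong restriction on $d_1$, assuming also that for some constants $\alpha>\frac12$ and $K,\varepsilon>0$,
\begin{equation}\label{eq:FKS}
  d_1+\dots+d_k\le KM(k/n)^{\alpha}\qquad\text{for all } k\le\varepsilon n.
\end{equation}
Gao and Ohapkin \cite{GO} improved both statements. They obtained the lower bound when the $d_1$ largest degrees have sum $o(M)$, and the upper bound when (\ref{eq:FKS}) holds and $d_1=o(n)$.

We solve Problem \ref{prb:FKS} for all sequences with $d\to\infty$. (For bounded $d\ge2$ the problem becomes one about boundedness of $\chi$, which we do not treat.) Our lower bounds hold for the \emph{fractional chromatic number} $\chi_f(G)\le\chi(G)$. This is the least total of nonnegative numbers $y_I$, indexed by the independent sets of $G$, such that $\sum_{I\ni v}y_I=1$ for each vertex $v$. If $w$ is a nonnegative weight function on $V$ and $w(A)=\sum_{v\in A}w(v)$, then
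\begin{equation}\label{eq:weight}
  \chi_f(G)\ge w(V)/\tau\quad\text{whenever } w(I)\le\tau \text{ for all independent sets } I.
\end{equation}

Our first result shows that the lower bound in Problem \ref{prb:FKS} always holds.

\begin{thm}\label{thm:lower}
Let $\dd$ be any graphical sequence with $d\to\infty$. Then w.h.p.
$$\chi_f(G(\dd))\ge\Bigl(\frac14-o(1)\Bigr)\frac{d}{\ln d}.$$
If $d=o(n)$, then the same holds with $\frac12$ in place of $\frac14$.
\end{thm}

Thus, for $d=o(n)$, regular sequences asymptotically minimize the chromatic number. We do not know whether the constant $\frac12$ is valid for linear $d$.

To state the criterion for the upper bound, we attach numbers $\lambda_1\ge\dots\ge\lambda_n$ to $\dd$. If $d\le n^{0.99}$, we put
\begin{equation}\label{eq:explicit}
  \lambda_v=d_v/\sqrt M .
\end{equation}
If $d>n^{0.99}$, we take any non-increasing positive vector $\lambda$ at which
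\begin{equation}\label{eq:likelihood}
  L(\lambda)=\prod_v\lambda_v^{d_v}\Big/\prod_{u<v}(1+\lambda_u\lambda_v)
\end{equation}
is at least half of its supremum. Such a vector exists, since sorting the coordinates does not decrease $L$. Note that $\ln L$ is concave in the variables $\ln\lambda_v$.

\begin{thm}\label{thm:main}
Let $\dd$ be any graphical sequence with $d\to\infty$. Then $\chi(G(\dd))=\Theta(d/\ln d)$ w.h.p.\ if and only if there is a constant $C\ge1$ such that, for all large $n$,
\begin{equation}\label{eq:C1}
  |\{v:\lambda_v\ge t\}|\le Cd/t^2\qquad\text{for all } t\in(0,1]
\end{equation}
and
\begin{equation}\label{eq:C2}
  \sum_{v:\,\lambda_v\ge1}\ln\min\{\lambda_v,d\}\le Cd .
\end{equation}
The same criterion holds for $\chi_f$. If $d_1=o(n)$, then the values {\rm(\ref{eq:explicit})} may be used for every $d$.
\end{thm}

The complete graph shows that (\ref{eq:explicit}) cannot be used for all sequences. If $\lambda_k^2=O(d/k)$, then both (\ref{eq:C1}) and (\ref{eq:C2}) hold, and we get:

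\begin{cor}
Let $d\to\infty$, and suppose that $d_1=o(n)$ or $d\le n^{0.99}$. If $d_k=O(d\sqrt{n/k})$ uniformly in $k$, then $\chi(G(\dd))=\Theta(d/\ln d)$ w.h.p.
\end{cor}

In particular, one may take $\alpha=\frac12$ in (\ref{eq:FKS}). This is the critical exponent: if $d=n^{o(1)}$ and $d_k=\Theta(d(n/k)^{1-\alpha})$ with $0<\alpha<\frac12$, then (\ref{eq:C1}) fails at $t=1$.

\section{Principal sets, trades and switchings}

This section contains the estimates on which our lower bounds rest. We write $G=G(\dd)$ and $\vol(A)=\sum_{v\in A}d_v$. The number of edges inside $A$ is $e(A)$, the number of edges between disjoint sets $A$ and $B$ is $e(A,B)$, and $\deg_A(v)$ is the number of neighbors of $v$ in $A$. We put $N[v]=N(v)\cup\{v\}$. Every realization has exactly $M$ ordered edges.

Let $s$ be a positive integer. Following Mohar and Wu \cite{MW1,MW2}, we call a nonempty set $A\subseteq V$ \emph{$s$-principal} if $\max A\le s|A|$. There are at most $\binom{sa}{a}\le(es)^a$ such sets of size $a$. The next lemma is their bound on the weight of a set with no principal subset, applied with the degrees as weights.

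\begin{lem}[Mohar and Wu]\label{lem:principal}
Every $I\subseteq V$ has a subset $A$, either empty or $s$-principal, with $\vol(I\setminus A)\le M/s$.
\end{lem}

\begin{proof}
Let $A$ be the union of all $s$-principal subsets of $I$. It is empty or $s$-principal. If $x_1<x_2<\cdots$ are the elements of $I\setminus A$, then $x_i>si$ for every $i$. Hence $s\,d_{x_i}\le d_{s(i-1)+1}+\dots+d_{si}$, and we sum over $i$.
\end{proof}

Switching arguments usually need many pairs of non-adjacent vertices of a suitable kind, and an arbitrary sequence need not provide them. We avoid this difficulty by exchanging neighbors between two vertices whose degrees are in the right order. Let $u\ne v$ satisfy $d_u\ge d_v$, and in a given realization let
$$P=N(u)\setminus N[v],\qquad Q=N(v)\setminus N[u].$$
Then $|P|-|Q|=d_u-d_v\ge0$. For $x\in Q$ and $y\in P$, the \emph{trade} $(u,v,x,y)$ replaces the edges $vx,uy$ by $ux,vy$. (The name is borrowed from the Curveball sampling algorithm, see \cite{CBS}.) A trade preserves the degrees, $|P|$ and $|Q|$. We give it \emph{mass} $1/|P|$. For fixed $u,v,x$ and a fixed realization we have:

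\medskip
(T1) If $x\in Q$, the trades starting at the realization have total mass $1$.

(T2) The trades ending at the realization have total mass $|Q|/|P|\le1$ if $x\in P$, and there are no such trades otherwise.

\medskip\noindent
So at least as many realizations have $x\in P$ as have $x\in Q$, and therefore
\begin{equation}\label{eq:monotone}
  \Pr(vx\in E(G))\le\Pr(ux\in E(G))\qquad\text{if } d_u\ge d_v \text{ and } x\ne u,v.
\end{equation}
The following lemma is an exponential form of this inequality.

\begin{lem}\label{lem:trade}
Let $A,B$ be disjoint sets of sizes $a,b\ge1$ such that $d_u\ge d_v$ for all $u\in A$ and $v\in B$. Then for every $\tau>0$,
$$\Pr\bigl(e(A)=0\text{ and } e(A,B)\ge\tau b\bigr)\le\exp\Bigl(-\frac{(a-1)\tau}{2(1+a/b)}\Bigr).$$
\end{lem}

\begin{proof}
Put $\mu=(a-1)\tau/2$ and $\theta=a/b$. Let $\CC_j$ be the set of realizations with $e(A)=j$ and $e(A,B)\ge\tau b-2j$. We consider only trades with $u,x\in A$, $v\in B$ and $y\notin A$. Such a trade increases $e(A)$ by one and decreases $e(A,B)$ by at most two, so it takes $\CC_j$ into $\CC_{j+1}$.

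Fix a realization in $\CC_j$, and fix $u\in A$ and $v\in B$. The trades starting and ending at this realization have total masses
$$\frac{|Q\cap A|\,|P\setminus A|}{|P|}\qquad\text{and}\qquad\frac{|P\cap A|\,|Q\setminus A|}{|P|},$$
respectively. (If $P=\emptyset$, then $Q=\emptyset$ and we read the fractions as $0$.) The second mass is at most $\deg_A(u)$. The first minus the second equals
$$|Q\cap A|-|P\cap A|\frac{|Q|}{|P|}\ \ge\ |Q\cap A|-|P\cap A|\ =\ \deg_A(v)-\deg_A(u)-\mathbf 1_{uv\in E}.$$
Summed over $u$ and $v$, the ending mass is at most $2bj$, and the difference is at least
$$(a-1)e(A,B)-2bj\ \ge\ 2b\bigl(\mu-(1+\theta)j\bigr).$$

Let $2bf_j$ and $2bg_j$ be the total masses of the trades starting and ending in $\CC_j$. We have shown that
$$f_j\le g_{j+1},\qquad 0\le g_j\le j|\CC_j|,\qquad f_j-g_j\ge(\mu-(1+\theta)j)\,|\CC_j|.$$
For the polynomial $F(z)=\sum_j|\CC_j|z^j$ and $0\le z\le1$, this gives
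\begin{align*}
\mu F(z)-(1+\theta)zF'(z)&\le\sum_{j\ge0}(g_{j+1}-g_j)z^j\\
&=(1-z)\sum_{j\ge1}g_jz^{j-1}\le(1-z)F'(z).
\end{align*}
Thus $\mu F\le(1+\theta)F'$ on $[0,1]$, and $F(0)\le e^{-\mu/(1+\theta)}F(1)$. The sets $\CC_j$ are disjoint, so $F(1)$ is at most the number of realizations.
\end{proof}

The differential inequality in this proof is in the spirit of Chatterjee's concentration method for exchangeable pairs \cite{Ch}. The next two lemmas use the ordinary \emph{switching}. It takes four distinct vertices with $ux,vy\in E$ and $uv,xy\notin E$, and replaces $ux,vy$ by $uv,xy$.

\begin{lem}\label{lem:core}
Suppose that $k$ vertices have degree at least $D$, and let $1\le\kappa\le\min\{k,D\}/10$. The probability that $G$ has no subgraph of minimum degree at least $\kappa$ is at most $16\kappa M/(kD^2)$.
\end{lem}

\begin{proof}
Let $S$ be the set of these $k$ vertices, and consider a realization with no such subgraph. Then $e(X)\le\kappa|X|$ for all $X$. Hence $S$ contains at least $k(k-1)-2\kappa k\ge k^2/2$ ordered non-adjacent pairs $(u,v)$. For each of them, at most $d_u+2\kappa(d_u+d_v)\le d_ud_v/2$ pairs $(x,y)\in N(u)\times N(v)$ are equal or adjacent. So at least $k^2D^2/4$ switchings with $u,v\in S$ can be applied.

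Each resulting graph has $e(S)\le\kappa k+2\le2\kappa k$, and so it arises from at most $4\kappa kM$ of these switchings. The ratio of the two counts is the stated bound.
\end{proof}

\begin{lem}\label{lem:hubs}
Let $S$ be a set of vertices of degree at least $4\sqrt M$, and let $m\ge\max\{|S|,2\}$. With probability at least $1-2/m^2$,
$$\chi_f(G)\ge\frac1{8\ln m}\sum_{v\in S}\ln\min\{d_v/\sqrt M,\,m\}.$$
\end{lem}

\begin{proof}
Put $w(v)=\frac12\ln\min\{d_v/\sqrt M,m\}$ on $S$, and $w=0$ elsewhere. Let $A\subseteq S$ have size $a\ge2$. Then $a\le\sqrt M/4\le d_v/16$ for all $v\in S$. Condition on some pairs of $A$ being non-edges, and let $uv$ be another pair of $A$. If $uv\notin E$, then at least $(d_u-a)(d_v-1)-M\ge d_ud_v/2$ switchings with $x\notin A$ create $uv$, and they create no other edge in $A$. Each graph arises from at most $M$ of them. So the conditional probability that $uv\notin E$ is at most $2M/(d_ud_v)\le e^{-w(u)-w(v)}$.

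It follows that $A$ is independent with probability at most $e^{-(a-1)w(A)}$. This is at most $m^{-2a}$ if $w(A)>4\ln m$, and no single vertex has such a large weight. As $\sum_{a\ge2}m^am^{-2a}\le2/m^2$, the lemma follows from (\ref{eq:weight}).
\end{proof}

\section{Fractional chromatic number for arbitrary degrees}

The asymptotic statements below hold along every sequence of degree sequences that satisfies their hypotheses. Their error terms are therefore uniform, and we may apply them to degree sequences obtained by conditioning.

\begin{lem}\label{lem:mindeg}
Suppose that $\delta=d_n\to\infty$ and $d\le2\delta$. Then w.h.p.\ $\chi_f(G)\ge(\frac12-o(1))\,\delta/\ln\delta$.
\end{lem}

\begin{proof}
Fix $\varepsilon\in(0,\frac1{10})$, and let $B$ consist of the last $b=\lceil\varepsilon^2n\rceil$ vertices. Define $w(x)=\deg_B(x)/b$ for $x\notin B$, and $w=0$ on $B$. By (\ref{eq:monotone}), each $x\in B$ has $\mathbb E\deg_B(x)\le d_xb/n$. By Markov's inequality, $2e(B)\le\varepsilon\vol(B)$ with probability at least $1-2\varepsilon$. In that case
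$$w(V)=\frac{\vol(B)-2e(B)}{b}\ge(1-\varepsilon)\delta .$$

Let $\tau=(2+6\varepsilon)\ln\delta$. We claim that w.h.p.\ no $\delta$-principal set $A\subseteq V\setminus B$ is independent and has $w(A)\ge\tau$. Since $w\le1$, we need only consider sizes $a\ge\tau$. For $a\le\varepsilon b$ and large $\delta$, Lemma \ref{lem:trade} bounds the probability for a given $A$ by $\delta^{-(1+\varepsilon)a}$. These sets contribute at most
$$\sum_{a\ge1}(e\delta)^a\delta^{-(1+\varepsilon)a}=o(1).$$
For $a>\varepsilon b$ we have $(a-1)/(1+a/b)\ge\varepsilon b/4$, so the larger sets contribute at most $2^n\exp(-\varepsilon^3n\tau/8)=o(1)$. This proves the claim.

Assume the conclusion of the claim, and let $I\subseteq V\setminus B$ be independent. Take $A$ from Lemma \ref{lem:principal} with $s=\delta$. Then
$$w(I)\le w(A)+\frac{\vol(I\setminus A)}{b}\le\tau+\frac{M}{\delta b}\le\tau+\frac{2}{\varepsilon^2}.$$
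By (\ref{eq:weight}), $\chi_f(G)\ge(1-\varepsilon)\delta/(\tau+2/\varepsilon^2)$ with probability at least $1-2\varepsilon-o(1)$. As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{lem:degeneracy}
Let $\dd$ be arbitrary and let $\kappa\to\infty$. Then w.h.p.\ either $G$ has no subgraph of minimum degree at least $\kappa$, or $\chi_f(G)\ge(\frac12-o(1))\,\kappa/\ln\kappa$.
\end{lem}

\begin{proof}
Starting with $G$, repeatedly delete the vertex of minimum degree that has the smallest label. Stop when the graph is empty, or when its minimum degree is at least $\kappa$ and at least half of its average degree.

Suppose that $G$ has a subgraph of minimum degree at least $\kappa$. Then we reach a nonempty graph of minimum degree at least $\kappa$. If we do not stop there, its average degree exceeds $2\kappa$, and each further deletion increases the average degree. So the final graph is nonempty.

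Condition on the sequence of deleted vertices and on all edges incident with them. These data determine every degree seen by the procedure. The final graph is therefore a uniformly random realization of its own degree sequence, and Lemma \ref{lem:mindeg} applies to it whenever it is nonempty.
\end{proof}

For the sharp constant we also need the case of small maximum degree. Here we use the three-edge switching of McKay and Wormald \cite{McW}. Similar conditional estimates appear in \cite{GO}.

\begin{lem}\label{lem:nohubs}
If $d\to\infty$ and $d_1^2=o(M)$, then w.h.p.\ $\chi_f(G)\ge(\frac12-o(1))\,d/\ln d$.
\end{lem}

\begin{proof}
Let $\eta=\max\{d_1^2/M,\,d^{-1/2}\}$, and let $A$ be a set of size $a\ge1$ with $\vol(A)\le2\eta M$. Condition on some pairs of $A$ being non-edges, and let $uv$ be another pair of $A$. If $uv\notin E$, choose $x\in N(u)$, $y\in N(v)$, and an ordered edge $(p,q)$ with $p\notin A\cup N[x]$ and $q\notin A\cup N[y]$. Replace $ux,vy,pq$ by $uv,xp,yq$. The result is a realization, even if $x=y$, and its only new edge in $A$ is $uv$.

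There are at least $(1-8\eta)Md_ud_v$ choices, and each graph arises at most $M^2$ times. So the conditional probability that $uv\notin E$ is at most
$$\bigl(1+(1-8\eta)d_ud_v/M\bigr)^{-1}\le\exp\bigl(-(1-9\eta)d_ud_v/M\bigr).$$
Hence $A$ is independent with probability at most $\exp(a-(1-9\eta)\vol(A)^2/(2M))$. There are at most $(en/a)^a$ sets of size $a$. With probability at least $1-1/n$, every nonempty independent set $A$ with $\vol(A)\le2\eta M$ thus satisfies
\begin{equation}\label{eq:volume}
  (1-9\eta)\frac{\vol(A)^2}{2M}\le|A|\ln\frac{n}{|A|}+3|A|+\ln n .
\end{equation}

Assume this, and assume $\chi_f(G)\le d/\ln d$, as otherwise we are done. Take an optimal fractional coloring. Since $d_1\le\eta M$, we can split each of its sets into parts of volume at most $2\eta M$, all but one of which have volume at least $\eta M$. We get a fractional coloring $(y_A)$ with total $K\le\chi_f(G)+1/\eta\le2d/\ln d$.

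We have $\sum y_A\vol(A)=M$ and $\sum y_A|A|=n$. Multiply (\ref{eq:volume}) by $y_A$ and sum, using the Cauchy--Schwarz inequality on the left and Jensen's inequality on the right. This gives
$$(1-9\eta)\frac{M}{2K}\le n\ln K+3n+K\ln n\le n(\ln d+5),$$
where we used $d/\ln d\le n/\ln n$. Since $1/\eta\le\sqrt d$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Every realization has a subgraph of minimum degree at least $d/2$, so the first assertion follows from Lemma \ref{lem:degeneracy}.

Now let $d=o(n)$ and $r=(n/d)^{1/4}$, so that $r\to\infty$ and $\sqrt M=dr^2$. Let $\varepsilon\to0$ so slowly that $\varepsilon^2r\to\infty$ and $\varepsilon\ln\min\{\varepsilon r/2,d\}\to\infty$. Let $H=\{v:d_v>\varepsilon\sqrt M\}$. There are three cases.

If $\vol(H)\le\varepsilon M$, condition on the edges incident with $H$ and delete them. What remains is a uniformly random realization of a sequence with average degree $(1-o(1))d$ and maximum degree $o(\sqrt M)$. We apply Lemma \ref{lem:nohubs}.

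If $|H|\ge dr$, then Lemma \ref{lem:core} gives a subgraph of minimum degree at least $d$ with probability at least $1-16/(\varepsilon^2r)$. We apply Lemma \ref{lem:degeneracy}.

In the remaining case, the vertices of $H$ with degree less than $\varepsilon M/(2dr)=(\varepsilon r/2)\sqrt M$ have volume less than $\varepsilon M/2$. The other vertices of $H$ have volume more than $\varepsilon M/2$, so there are at least $\varepsilon d/2$ of them. Apply Lemma \ref{lem:hubs} to $\lceil\varepsilon d/2\rceil$ of these vertices, with $m=d$. By the choice of $\varepsilon$, it gives $\chi_f(G)\ge d/\ln d$ w.h.p.
\end{proof}

\section{Comparison with independent edges}

For a nonnegative vector $\lambda$, let $G_\lambda$ be the random graph on $V$ whose edges $uv$ are present independently with probabilities $\lambda_u\lambda_v/(1+\lambda_u\lambda_v)$. This is the $\beta$-model, whose relation to $G(\dd)$ was studied in \cite{CDS,BH}. We need a crude comparison that holds for every graphical sequence. A sharper one, for strictly graphical sequences, was recently given by Mehrdad \cite{Me}.

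\begin{lem}\label{lem:transfer}
Let $n$ be large, and suppose that $L(\lambda)\ge\frac12\sup L$. Then every set $\mathcal E$ of graphs satisfies
$\Pr(G(\dd)\in\mathcal E)\le\exp(n^{1.7})\Pr(G_\lambda\in\mathcal E)$.
\end{lem}

\begin{proof}
Each realization has probability $L(\lambda)$ in $G_\lambda$. So it suffices to show that the number $N$ of realizations satisfies $N\sup L\ge\exp(-O(n^{5/3}\ln n))$.

A \emph{fractional realization} is a vector $p\in[0,1]^{\binom V2}$ with $\sum_{u\ne v}p_{uv}=d_v$ for all $v$. Let $h(t)=-t\ln t-(1-t)\ln(1-t)$. Let $p^*$ maximize $\sum h(p_{uv})$ among fractional realizations, and let $h^*$ be the maximum. Since $\ln(1+e^\theta)=\max_{0\le t\le1}(t\theta+h(t))$, the minimax theorem gives $\sup L=e^{-h^*}$.

Split $V$ into $O(n^{2/3})$ groups of size $O(n^{1/3})$. Split the pairs of vertices into $O(n^{4/3})$ \emph{cells} according to the groups of their ends. For a cell $c$, let $N_c(z)$ be the number of its subsets with degree vector $z$, and let
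$$Z_c=\{(z,\ln N_c(z)):N_c(z)>0\}\subset\mathbb R^{n+1}.$$
Then $\ln|Z_c|=O(n^{1/3}\ln n)$. Choose the pairs of $c$ independently with probabilities $p^*$, and let $z$ be the degree vector of the outcome. The entropy of the outcome is at most $\ln|Z_c|+\mathbb E\ln N_c(z)$. Summing over the cells, we see that $\sum_c\operatorname{conv}Z_c$ contains a point $(\dd,h')$ with $h'\ge h^*-O(n^{5/3}\ln n)$.

By the Shapley--Folkman lemma \cite{St}, this point is a sum of points of the sets $\operatorname{conv}Z_c$, all but at most $n+1$ of which lie in $Z_c$. The exceptional cells contain $O(n^{5/3})$ pairs, so they contribute $O(n^{5/3})$ to $h'$. We obtain at least $\exp(h^*-O(n^{5/3}\ln n))$ fractional realizations that are integral and pairwise distinct outside the exceptional cells.

Each fractional realization $p$ can be turned into a realization while changing at most $n$ of its integral coordinates. We recall the argument, which goes back to \cite{FHM}. Fix the integral coordinates and move $p$ to an extreme point of the resulting polytope. The pairs with non-integral values now have linearly independent incidence vectors, and no vertex lies in exactly one of them. So they form disjoint odd cycles with all values $\frac12$. As $M$ is even, the number of these cycles is even. Pair them up, and for each pair choose a vertex $u$ on one cycle and a vertex $v$ on the other. Round both cycles alternately so that the four cycle edges at $u$ and $v$ get the value $p_{uv}\in\{0,1\}$, and then replace $p_{uv}$ by $1-p_{uv}$. All degrees are preserved.

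A realization is obtained in this way from at most $n^{O(n)}$ of our fractional realizations. Hence $N\ge\exp(h^*-O(n^{5/3}\ln n))$, as required.
\end{proof}

We color $G_\lambda$ greedily, as Grimmett and McDiarmid \cite{GM} did for $G_{n,p}$.

\begin{lem}\label{lem:greedy}
Let $d\to\infty$, and let $\lambda_1\ge\dots\ge\lambda_n\ge0$ satisfy {\rm(\ref{eq:C1})} and {\rm(\ref{eq:C2})} with a constant $C\ge1$. Then $\chi(G_\lambda)\le300Cd/\ln d$ w.h.p. If $d>n^{0.99}$, the probability of failure is at most $\exp(-n^{1.8})$ for large $n$.
\end{lem}

\begin{proof}
By (\ref{eq:C2}), at most $Cd/\ln d$ vertices have $\lambda_v>d$. Give each of them its own color and disregard them from now on. By (\ref{eq:C1}), at most $Cd$ vertices have $\lambda_v\ge1$, and the others satisfy $\lambda_v^2\le Cd/v$. So every remaining vertex $v$ satisfies
$$\sum_{u<v}\ln(1+\lambda_u\lambda_v)\le\sum_{1\le\lambda_u\le d}(1+2\ln\lambda_u)+\sum_{u<v}\frac{Cd}{\sqrt{uv}}\le5Cd .$$

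Let $K=\lceil100Cd/\ln d\rceil$. Take the vertices in increasing order. For each $v$, expose its edges to the colored vertices, and give it the first of $K$ colors that is missing on its neighbors. If there is none, put $v$ in a set $X$ of uncolored vertices. When $v$ is processed, at least $K/2$ color classes $I$ satisfy $\sum_{u\in I}\ln(1+\lambda_u\lambda_v)\le0.1\ln d$. Each of these independently contains no neighbor of $v$ with probability at least $d^{-0.1}$. Given the past, $v$ thus enters $X$ with probability at most
$$(1-d^{-0.1})^{K/2}\le q:=\exp(-d^{0.89}).$$
Hence $\Pr(T\subseteq X)\le q^{|T|}$ for every $T$. If $d>n^{0.99}$, then $\Pr(|X|\ge K)\le(nq)^K\le\exp(-n^{1.8})$, and we finish by giving new colors to the vertices of $X$.

For general $d$, we show that w.h.p.\ every nonempty $T\subseteq X$ has $e(T)<4|T|$, so that eight new colors suffice. Since $Cdq=o(1)$, we need only consider sets $T$ on which $\lambda_v<1$. Let $T$ be a minimal nonempty set with $e(T)\ge4|T|$, and let $m=|T|$. Every $U\subseteq T$ meets at least $4|U|$ edges inside $T$. By Hall's theorem, each vertex of $T$ can be assigned four of these edges incident with it, with no edge assigned twice.

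The pairs inside $X$ have not been exposed, and for $v\in T$ we have $\sum_{u\in T}\lambda_u\lambda_v\le2Cd\sqrt{m/v}$. Put $R=4C^2d^2$, and take a union bound over the edges assigned to the vertices $v>Rm$. The probability that $X$ contains such a set $T$ of size $m$ is at most
$$\frac1{m!}\Bigl(q\sum_{v\ge1}\min\{1,(Rm/v)^2\}\Bigr)^m\le\frac{(2qRm)^m}{m!}\le(2eqR)^m .$$
The sum over $m\ge1$ is $o(1)$.
\end{proof}

\section{Degree sequences with chromatic number of order $d/\ln d$}

\begin{lem}\label{lem:sufficient}
Let $d\to\infty$, and suppose that $d\le n^{0.99}$ or $d_1=o(n)$. If the values {\rm(\ref{eq:explicit})} satisfy {\rm(\ref{eq:C1})} and {\rm(\ref{eq:C2})} with a constant $C$, then $\chi(G(\dd))=O(d/\ln d)$ w.h.p.
\end{lem}

\begin{proof}
Let $Z=\{v:\lambda_v>d^{0.001}\}$. By (\ref{eq:C2}), $|Z|=O(d/\ln d)$, so $\vol(Z)=o(M)$. Under either hypothesis, all vertices outside $Z$ have degree $o(n)$. At most $Cd$ of them have $\lambda_v\ge1$, and these have volume $o(M)$. Any $m$ vertices with $\lambda_v<1$ have volume at most $\sum_{v\le m}\sqrt{CdM/v}\le2M\sqrt{Cm/n}$. Consequently $\vol(N(u))=o(M)$, uniformly over all realizations and all $u\notin Z$.

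Split $V\setminus Z$ into its five residue classes modulo $5$, and let $S$ be one of them. Then $\vol(S)\le M/5+d_1=(\frac15+o(1))M$. Fix a pair $uv$ in $S$ and condition on the status of all other pairs in $S$. If $uv\in E$, then at least $M/2$ ordered edges $(x,y)$ satisfy $x\notin S\cup N(u)$ and $y\notin S\cup N(v)$. Replacing $uv,xy$ by $ux,vy$ changes no other pair in $S$, and each graph arises at most $d_ud_v$ times. The conditional probability of the edge $uv$ is thus at most $2\lambda_u\lambda_v/(1+2\lambda_u\lambda_v)$.

Exposing the pairs one at a time, we can couple the graph induced on $S$ to be a subgraph of $G_{\sqrt2\lambda}$. The vector $\sqrt2\lambda$ satisfies (\ref{eq:C1}) and (\ref{eq:C2}) with the constant $2C$. So Lemma \ref{lem:greedy} applies to each of the five classes, and we use $|Z|$ further colors on $Z$.
\end{proof}

\begin{lem}\label{lem:necessary}
Let $d\to\infty$. Suppose that $\lambda$ is given by {\rm(\ref{eq:explicit})}, or that $d>n^{0.99}$ and $\lambda$ is chosen by means of {\rm(\ref{eq:likelihood})}. Then $\chi_f(G(\dd))\ln d/d\to\infty$ in probability in each of the following cases:

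\smallskip
{\rm(a)} The least $C$ for which {\rm(\ref{eq:C1})} holds tends to infinity.

{\rm(b)} Condition {\rm(\ref{eq:C1})} holds with a constant $C\ge1$, and the sum in {\rm(\ref{eq:C2})} equals $\Lambda d$, where $\Lambda\to\infty$.
\end{lem}

\begin{proof}
(a) For some $t\in(0,1]$, the set $S=\{v:\lambda_v\ge t\}$ has size $k=\Lambda d/t^2$, where $\Lambda\to\infty$. By Lemma \ref{lem:degeneracy}, it is enough to find w.h.p.\ a subgraph of minimum degree at least $\kappa=\Lambda^{1/4}d$.

Suppose that $\lambda$ is given by (\ref{eq:explicit}), and let $D=t\sqrt M$. Since $k\le n$, we have $D\ge\sqrt\Lambda\,d$. So Lemma \ref{lem:core} applies, with failure probability at most $16\Lambda^{-3/4}$.

Suppose that $\lambda$ is chosen by (\ref{eq:likelihood}). In $G_\lambda$, the mean of $e(S)$ is at least $\binom k2t^2/2\ge\Lambda dk/5$. By the Chernoff bound, $e(S)\ge\Lambda dk/10$ except with probability at most $\exp(-d^2)$. By Lemma \ref{lem:transfer}, this inequality holds w.h.p.\ in $G(\dd)$, and it gives the required subgraph.

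\smallskip
(b) If $\lambda$ is given by (\ref{eq:explicit}), we apply Lemma \ref{lem:hubs} with $S=\{v:\lambda_v\ge4\}$ and $m=Cd$. The sum in that lemma is at least $(\Lambda-2C)d$, which suffices.

Suppose then that $\lambda$ is chosen by (\ref{eq:likelihood}). The number $\ell$ of vertices with $\lambda_v\ge1$ satisfies $\Lambda d/\ln d\le\ell\le Cd$. Let $U$ consist of the first $\lceil\ell/2\rceil$ of them, and let $B$ consist of the other $b\ge d/\ln d$. The set $U$ contributes at least half of the sum in (\ref{eq:C2}).

For $x\in U$ put $\rho_x=\min\{\lambda_x,n^{0.01}\}$. Call $x$ \emph{typical} if it has at most $2b/\rho_x$ non-neighbors in $B$. In $G_\lambda$ these events are independent, and each fails with probability at most $\exp(-b/(3\rho_x))\le\exp(-n^{0.97})$. So more than $n^{0.9}$ of them fail with probability at most $2^n\exp(-n^{1.87})$. By Lemma \ref{lem:transfer}, w.h.p.\ all but $n^{0.9}$ vertices of $U$ are typical in $G(\dd)$.

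Let $S=\{x\in U:\lambda_x\ge64\}$, and put $w(x)=\frac14\ln\rho_x\ge1$ for $x\in S$. Since $w(x)\ge\frac1{400}\ln\min\{\lambda_x,d\}$, w.h.p.\ the typical vertices of $S$ have total weight at least
$$\tfrac1{400}\bigl(\Lambda d/2-5Cd-n^{0.9}\ln d\bigr)=\Omega(\Lambda d).$$
By (\ref{eq:weight}), it remains to show that w.h.p.\ no independent set of typical vertices of $S$ has weight more than $4\ln n$. A minimal such set has size between $2$ and $5\ln n$.

Fix $A\subseteq S$ with size $a$ in this range, and list its pairs in some order. For $0\le j\le\binom a2$, let $\CC_j$ be the set of realizations in which all pairs after the first $j$ are non-edges, and each $x\in A$ has at most $2b/\rho_x+j$ non-neighbors in $B$. Note that $2b/\rho_x+j\le3b/\rho_x$ for large $n$.

Let pair number $j+1$ be $\{u,x\}$, where $\rho_x\ge\rho_u$, and consider the trades $(u,v,x,y)$ with $v\in B$. The only edge that such a trade adds inside $A$ is $ux$, and each vertex of $A$ loses at most one neighbor in $B$. So it takes $\CC_j$ into $\CC_{j+1}$. By (T1), the mass starting at a graph of $\CC_j$ is $\deg_B(x)\ge b/2$. By (T2), the mass ending at a graph of $\CC_{j+1}$ is at most $b-\deg_B(x)\le3b/\rho_x$. Hence
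$$|\CC_j|\le\frac{6}{\rho_x}\,|\CC_{j+1}|\le\rho_x^{-1/2}\,|\CC_{j+1}|\le e^{-w(u)-w(x)}\,|\CC_{j+1}|.$$
So the probability that $A$ is an independent set of typical vertices is at most $e^{-(a-1)w(A)}$. This is at most $n^{-2a}$ if $w(A)>4\ln n$, and $\sum_{a\ge2}n^an^{-2a}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that (\ref{eq:C1}) and (\ref{eq:C2}) hold with a constant $C$. Then $\chi(G(\dd))=O(d/\ln d)$ w.h.p. This follows from Lemma \ref{lem:sufficient} for those $n$ where $\lambda$ is given by (\ref{eq:explicit}), and from Lemmas \ref{lem:transfer} and \ref{lem:greedy} for the others. By Theorem \ref{thm:lower}, both $\chi$ and $\chi_f$ are then $\Theta(d/\ln d)$ w.h.p.

If there is no such constant, we pass to a subsequence on which the same definition of $\lambda$ is used throughout, and on which (a) or (b) of Lemma \ref{lem:necessary} holds. Along this subsequence, $\chi_f(G(\dd))\ln d/d\to\infty$ in probability. Thus neither $\chi_f$ nor $\chi$ is $O(d/\ln d)$ w.h.p.
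\end{proof}

\end{document}
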